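# A short proof that Gorenstein images of the projective plane are quotients of it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurjar, Pradeep and Zhang classified the normal Gorenstein surfaces dominated by $\mathbf P^2$, up to one exception, which Totaro later removed. We give a short proof of the complete result. It rests on one inequality, proved with the Riemann–Hurwitz formula: on a normal image of $\mathbf P^2$, the closure of an affine line in the smooth locus has anticanonical degree greater than $1$.

## 1. Introduction

We work over $\mathbf C$. Surfaces are projective, and $V^0$ denotes the smooth locus of $V$. The surface $Q=\mathbf P(1,1,2)$ is the quadric cone. The surface $\mathbf P(1,2,3)$ has two singular points, of types $A_1$ and $A_2$.

**Theorem.** *Let $V$ be a normal Gorenstein surface and let $f:\mathbf P^2\to V$ be a non-constant morphism.*

1. *If $\pi_1(V^0)$ is trivial, then $V$ is isomorphic to $\mathbf P^2$, $Q$ or $\mathbf P(1,2,3)$.*
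2. *If $\pi_1(V^0)$ is non-trivial, then $f$ factors as $\mathbf P^2\to W\to V$, where $W$ is $\mathbf P^2$ or $Q$ and $W\to V$ is étale over $V^0$.*
3. *In all cases $V\cong\mathbf P^2/H$ for a finite group $H\subset\mathrm{PGL}_3(\mathbf C)$.*

*In particular, the surface*
$$V_8'=\{w^2+z^3+x^5y+x^4z=0\}\subset\mathbf P(1,1,2,3)$$
*is not an image of $\mathbf P^2$, and so is not a quotient of $\mathbf P^2$.*

### Previous work

Lazarsfeld [L] proved that a smooth positive-dimensional image of $\mathbf P^n$ is $\mathbf P^n$. Gurjar, Pradeep and Zhang [GPZ, Theorem 1] obtained the theorem above with $V_8'$ as a possible exception in (1) and (3), and showed that $V_8'$ is not a quotient. Totaro [T, Theorem 0.2] removed the exception.

These arguments start by classifying the Gorenstein del Pezzo surfaces of Picard number one with simply connected smooth locus [MZ], [GPZ, Theorem 2]. Six surfaces must then be excluded: one each of types $A_4,D_5,E_6,E_7$, and two, $V_8$ and $V_8'$, of type $E_8$. Three methods are in the literature.

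* [GPZ] treats the first four through covers of anticanonical cones, the characterization of $\mathbf C^2$ by Fujita, Miyanishi and Sugie, and a class group computation (see the remark at the end). It reduces $V_8$ to the $A_4$ case.
* The first five can also be excluded by Bott vanishing, which passes to finite images of $\mathbf P^2$ (see Kawakami–Totaro [KT]). Joshi [J] shows that it fails for the first four, using Riemann–Roch for reflexive sheaves and a computer calculation. Its failure for $V_8$ is due to Baker (see [J]).
* Bott vanishing holds on $V_8'$. Totaro excludes this surface by extending the Chern number inequality of Amerik, Rovinsky and Van de Ven to Deligne–Mumford stacks, and proving a global generation theorem for a twist of the cotangent bundle.

### What is new

The statement of the Theorem is known. The contribution here is the proof, and in particular the following lemma, which needs no Gorenstein hypothesis.

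**Key Lemma.** *Let $f:\mathbf P^2\to V$ be a non-constant morphism to a normal surface. Let $\Delta\subset V$ be an irreducible curve with an open subset $U\cong\mathbf A^1$ contained in $V^0$. Then $-K_V\cdot\Delta>1$.*

Applied to the image of a single $(-1)$-curve, it replaces all three methods. It also makes the classification unnecessary, so the six surfaces are never constructed or distinguished. We use no vanishing theorem, no stacks and no result of [GPZ], [MZ], [J] or [T].

The covering argument and the invariant conic in Section 5 follow [GPZ], with a barycentre in place of Smith theory. The use of unimodularity in Section 4 is classical and appears in [GPZ] in degree one. In the Key Lemma we weight $\Delta$ by the least multiplicity in its preimage, as in Campana's orbifold base [C]. Inverse images of lines were used to constrain maps onto Fano threefolds by Amerik [A].

## 2. Standard facts

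Let $f:\mathbf P^2\to V$ be a non-constant morphism to a normal surface. A very ample line bundle pulls back to $\mathcal O(k)$ with $k>0$, so $f$ is finite and surjective.

On Weil divisor classes, $f_*f^*$ is multiplication by $\deg f$. Hence $\mathrm{Cl}(V)\otimes\mathbf Q$ is one-dimensional, spanned by an ample class. Thus every Weil divisor on $V$ is $\mathbf Q$-Cartier and every curve is ample. We have
$$K_{\mathbf P^2}\sim f^*K_V+R,$$
where $R\ge0$ is the ramification divisor. It follows that $-K_V$ is ample.

We also use the following textbook results.

**(a)** A normal finite image of a smooth variety has rational singularities [KM, Proposition 5.13]. Rational Gorenstein surface singularities are Du Val [KM, Corollary 5.24 and §4.2]. So if $V$ is Gorenstein, its minimal resolution $\sigma:S\to V$ satisfies $K_S=\sigma^*K_V$, and the exceptional curves are $(-2)$-curves forming ADE trees. The intersection matrices of $A_n,D_n,E_6,E_7,E_8$ have determinants of absolute value $n+1,4,3,2,1$ respectively.

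**(b)** A smooth unirational surface $S$ is rational. Its Picard lattice is unimodular of rank $10-K_S^2$. If it contains no $(-1)$-curve, it is $\mathbf P^2$ or a Hirzebruch surface $\mathbf F_n$. See [B].

**(c)** Finite topological covers of a complex variety, and maps between such covers, are algebraic. This is the Riemann existence theorem.

## 3. Proof of the Key Lemma

Write $f^*\Delta=\sum m_iD_i$, with the $D_i$ distinct irreducible curves. Choose a component $D$ whose multiplicity $m$ is **smallest**, and put
$$R'=R-\Bigl(1-\frac1m\Bigr)f^*\Delta .$$
The coefficient of $D_i$ in $R$ is $m_i-1$, so its coefficient in $R'$ is $m_i/m-1$. Hence $R'$ is an effective $\mathbf Q$-divisor whose support does not contain $D$.

Let $C$ be the normalization of $D$. Then $R'$ pulls back to an effective $\mathbf Q$-divisor $R'|_C$. The normalization of $\Delta$ is $\mathbf P^1=U\cup\{\infty\}$, and $f$ induces a map $\varphi:C\to\mathbf P^1$, of degree $n$ say. The projection formula and $\Delta^2>0$ give
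$$\deg R'|_C=-3\deg D+n(-K_V\cdot\Delta)-n\Bigl(1-\frac1m\Bigr)\Delta^2\ \le\ -3+n(-K_V\cdot\Delta).\tag{3.1}$$

Let $e_c$ be the ramification index of $\varphi$ at $c\in C$. We claim that
$$\operatorname{ord}_c(R'|_C)\ge e_c-1\qquad\text{whenever }\varphi(c)\in U.\tag{3.2}$$

Let $p\in\mathbf P^2$ be the image of $c$. Choose analytic coordinates $(x,y)$ centred at $p$, a local parameter $t$ on $C$ at $c$, and a reduced equation $u$ of $D$ at $p$. Both $V$ and $\Delta$ are smooth at $f(p)$, so there are coordinates $(s,h)$ centred there with $\Delta=\{h=0\}$.

Regard $s$ and $h$ as functions of $(x,y)$. Then $h=u^mv$, where $v$ is holomorphic and does not vanish identically on any branch of $D$. Put $J(a,b)=a_xb_y-a_yb_x$. A local equation of $R$ is
$$J(s,h)=u^{m-1}\bigl(mv\,J(s,u)+u\,J(s,v)\bigr).$$
Subtract $(1-\frac1m)\operatorname{div}(u^mv)$ from its divisor and restrict to $C$, where $u=0$. This gives
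$$\operatorname{ord}_c(R'|_C)=\operatorname{ord}_cJ(s,u)+\tfrac1m\operatorname{ord}_cv\ \ge\ \operatorname{ord}_cJ(s,u).$$

Differentiating $u(x(t),y(t))=0$ shows that along $C$
$$(u_y,-u_x)=\lambda(t)\,\bigl(x'(t),y'(t)\bigr)$$
for a meromorphic function $\lambda$. Let $k=\min(\operatorname{ord}_cx,\operatorname{ord}_cy)$ be the multiplicity of the branch of $D$ given by $c$. The vector $(x',y')$ vanishes to order exactly $k-1$. Since $u$ has multiplicity at least $k$ at $p$, both $u_x$ and $u_y$ vanish to order at least $k-1$ at $c$. So $\lambda$ is holomorphic. Therefore
$$J(s,u)|_C=\lambda\,(s_xx'+s_yy')=\lambda\,\frac{ds}{dt}$$
vanishes to order at least $e_c-1$. This proves (3.2).

By Riemann–Hurwitz, the total ramification of $\varphi$ is $2g(C)-2+2n\ge2n-2$. At most $n-1$ of it lies over $\infty$. Since $R'|_C$ is effective, (3.2) and (3.1) give
$$n-1\ \le\ \deg R'|_C\ \le\ -3+n(-K_V\cdot\Delta).$$
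Hence $-K_V\cdot\Delta\ge1+2/n>1$. $\square$

## 4. Proof of part (1)

Assume that $V$ is Gorenstein and $\pi_1(V^0)=1$. Let $\sigma:S\to V$ be the minimal resolution. Put $K=K_S$ and $d=K^2\ge1$.

Let $\Gamma_1,\dots,\Gamma_r$ be the connected components of the reduced exceptional divisor. Let $L\subset\operatorname{Pic}S$ be the lattice spanned by all the exceptional curves. The group
$$\operatorname{Pic}S/L=\operatorname{Pic}V^0=\mathrm{Cl}(V)$$
has rank one. It is torsion-free, because a non-trivial torsion line bundle would define a non-trivial connected cover of $V^0$. Since $L\subset K^\perp$, it follows that $L=K^\perp$.

If $S$ has no $(-1)$-curve, then it is $\mathbf P^2$, or a Hirzebruch surface on which $\sigma$ contracts one $(-2)$-curve. Then $V$ is $\mathbf P^2$ or $Q$.

Assume from now on that $S$ contains a $(-1)$-curve $E$. Since $K\cdot E=-1$, intersection with $K$ identifies $\operatorname{Pic}S/L$ with $\mathbf Z$. So the orthogonal sum $L\oplus\mathbf ZK$ has index $d$ in the unimodular lattice $\operatorname{Pic}S$. This gives $d\,|\det L|=d^2$. If $\Gamma_i$ consists of $b_i$ curves and has determinant $\pm\delta_i$ with $\delta_i>0$, we get
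$$\sum b_i=9-d,\qquad\prod\delta_i=d.\tag{4.1}$$

**Step 1: $E\cdot\sum\Gamma_i\ge2$.** Otherwise the complement of one point in $E$ is an affine line in $S\setminus\bigcup\Gamma_i\cong V^0$. Its closure $\Delta=\sigma(E)$ satisfies $-K_V\cdot\Delta=-K\cdot E=1$. This contradicts the Key Lemma.

**Step 2: $E\cdot\Gamma_i\le1$ for each $i$.** Suppose that $E\cdot\Gamma_i\ge2$, and put $N=E+\Gamma_i$. As $\Gamma_i$ is a tree of $(-2)$-curves, $\Gamma_i^2=-2$. So $N^2\ge1$ and $-K\cdot N=1$. The Hodge index inequality $dN^2\le(K\cdot N)^2=1$ must then be an equality. Hence $d=1$ and $N\equiv-K$.

By (4.1), $\delta_i=1$, so $\Gamma_i$ has type $E_8$. Its trivalent curve $B$ satisfies $N\cdot B\ge\Gamma_i\cdot B=1$. This contradicts $K\cdot B=0$.

**Step 3: the singularities are $A_1+A_2$.** Steps 1 and 2 give $r\ge2$. By (4.1), $d\le7$ and no $\Gamma_i$ has type $E_8$. So every $\delta_i$ is at least $2$, which forces $r=2$ and $d\in\{4,6\}$.

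If $d=4$, each $\Gamma_i$ has type $A_1$ or $E_7$. This is incompatible with $b_1+b_2=5$. So $d=6$ and $b_1+b_2=3$, and the types are $A_1$ and $A_2$.

**Step 4: $V\cong\mathbf P(1,2,3)$.** By Steps 1 and 2, $E\cdot\Gamma_1=E\cdot\Gamma_2=1$. So $E$ and the three exceptional curves form a chain
$$A,\ E,\ B_1,\ B_2\qquad\text{with self-intersections }-2,\ -1,\ -2,\ -2.$$
Contract $E$, then $B_1$, then $B_2$. Since $\operatorname{Pic}S$ has rank $4$, the result is $\mathbf P^2$. The image of $A$ has self-intersection $1$, so it is a line.

Thus $S$ is obtained from $\mathbf P^2$ by blowing up a point on a line, and then twice blowing up the point where the newest exceptional curve meets the strict transform of the line. All pairs consisting of a line and a point on it are projectively equivalent. So, up to isomorphism, at most one surface other than $\mathbf P^2$ and $Q$ satisfies the hypotheses of (1).

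The surface $\mathbf P(1,2,3)$ is such a surface. It is Gorenstein, with two singular points. It is the image of $\mathbf P^2$ under
$$[x:y:z]\mapsto[x:y^2:z^3].\tag{4.2}$$
Its smooth locus is simply connected, because it contains $\{x\ne0\}\cong\mathbf C^2$ as a Zariski open subset. This proves (1). $\square$

The surface $V_8'$ is a normal Gorenstein surface whose only singular point, $[0:1:0:0]$, has type $E_8$. Its smooth locus contains $\{x\neq0\}\cong\mathbf C^2$, so is simply connected. By (1), $V_8'$ is not an image of $\mathbf P^2$.

## 5. Proof of parts (2) and (3)

Put $G=\pi_1(V^0)$, and let $\widetilde V\to V^0$ be the universal cover. The set $f^{-1}(V^0)$ is the complement of finitely many points in $\mathbf P^2$, so it is simply connected. Hence $f$ lifts to a map $f^{-1}(V^0)\to\widetilde V$. This lift is proper with finite fibres, between connected complex manifolds of the same dimension, so it is surjective. Therefore $G$ is finite.

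By (c), the cover and the lift are algebraic. Let $\pi:W\to V$ be the normalization of $V$ in the function field of $\widetilde V$. Then $V=W/G$, and $G$ acts freely on $\pi^{-1}(V^0)=\widetilde V$. Since $\mathbf P^2$ is normal, $f$ factors through $W$.

The divisor $K_W=\pi^*K_V$ is Cartier, so $W$ is Gorenstein. The smooth locus $W^0$ contains $\widetilde V$ as a Zariski open subset, so it is simply connected. By (1), $W$ is one of three surfaces.

**Case $W=\mathbf P^2$.** Then $V=\mathbf P^2/G$.

**Case $W=\mathbf P(1,2,3)$.** Here $-K_W=\mathcal O(6)$ and $\mathcal O(1)^2=1/6$, so the anticanonical degree of a curve equals its weighted degree. Thus $\Delta=\{x=0\}$ is the only curve of anticanonical degree $1$, and $G$ preserves it. Since $G$ acts freely outside a finite set, $\Delta\to\pi(\Delta)$ has degree $|G|$. Therefore
$$1=-K_W\cdot\Delta=|G|\,\bigl(-K_V\cdot\pi(\Delta)\bigr).$$
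The last factor is an integer because $K_V$ is Cartier. So $G$ is trivial, which proves (2). In this case (4.2) exhibits $V=W$ as $\mathbf P^2/(\mu_2\times\mu_3)$.

**Case $W=Q=\mathbf P(1,1,2)$.** The automorphisms of $Q$ have the form
$$(x,y,z)\mapsto\bigl(M(x,y),\ az+q(x,y)\bigr),$$
with $M\in\mathrm{GL}_2(\mathbf C)$, $a\in\mathbf C^*$ and $q$ a quadratic form. They act by affine transformations on the space $\mathbf C^3$ of conics $\{z=\alpha x^2+\beta xy+\gamma y^2\}$. The finite group $G$ fixes the barycentre of any of its orbits. After a change of coordinates, $G$ therefore preserves $\{z=0\}$, so each of its elements has $q=0$.

Consider the double cover
$$\mathbf P^2\to Q,\qquad[x:y:t]\mapsto[x:y:t^2].$$
The element $(M,a)$ of $G$ has the two lifts $[x:y:t]\mapsto[M(x,y):\pm\sqrt a\,t]$. All these lifts form a group $H\subset\mathrm{PGL}_3(\mathbf C)$ of order $2|G|$ containing the covering involution. Hence $\mathbf P^2/H=Q/G=V$.

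This proves (3) and completes the proof of the Theorem. $\square$

**Remark.** In the arXiv version of [GPZ], the exclusion of $A_4,D_5,E_6,E_7$ and $V_8$ rests on Lemma 9, which asserts that a certain quotient $(\mathbf C^2\times\mathbf C^*)/G$ is not factorial. That lemma does not hold as stated. In the $A_4$ case a generator of $G=\mathbf Z/5$ acts by $(u,v,\lambda)\mapsto(\zeta^ju,\zeta^{-j}v,\zeta\lambda)$ for some $j$, where $\zeta=e^{2\pi i/5}$. The invariant ring is $\mathbf C[u\lambda^{-j},v\lambda^{j},\lambda^{\pm5}]$, which is factorial. The proof above does not use that lemma.
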